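# Unsteady ballistic heat transport in a 1D harmonic crystal with an isotopic defect: asymptotics uniform in the particle number and the defect mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the motion excited by a pulse source on an isotopic defect of mass $m$ in a 1D harmonic crystal. The known large-time description, due to Shishkina and Gavrilov, keeps both $m$ and the speed of the observation point fixed. It fails near a weak defect and near the leading wave-front, and the behaviour ahead of the front was left as a conjecture. We derive explicit formulae that cover all particles and all masses $0<m<\infty$. Their error is proved to be $O(1/t)$ relative to an explicit local amplitude, with a constant independent of the particle number and of $m$. The formulae extend to a source at any particle. They show that anti-localization develops at times of order $(m-1)^{-2}$ through an error-function profile, which also governs every finite inclusion close to a cut-off resonance. For $m\ge1$, the highest kinetic temperature outside the defect is of exact order $m/(m+t^{1/3})^2$. Thus the concentration of energy at the front is strongest for $m$ of order $t^{1/3}$ and weakens for heavier defects.

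## 1 Introduction

The chain of equal masses and linear springs is the simplest crystal whose thermal behaviour can be computed from mechanics. Schrödinger [1] expressed its motion through Bessel functions, and Rieder, Lebowitz and Lieb [2] showed that it does not obey Fourier's law. Krivtsov [3] described the unsteady transport by a continuum equation for the slow part of the kinetic temperature. Gavrilov [4] recovered this slow part from asymptotics at a moving point of observation. For uniform chains, Mielke and Patz [5] constructed an approximation that includes the wave-front and has absolute error $O(1/t)$ at all particles.

An isotope of relative mass $m$ changes the motion qualitatively. A light isotope carries a localized mode (Montroll and Potts [6]), and a very heavy one relaxes like a Brownian particle (Hemmer [7], Rubin [8]). Rubin [8] also computed the $t^{-3/2}$ tail of the defect velocity. Takizawa and Kobayasi [9] gave an exact solution as a series of Bessel functions. Decay estimates for fixed perturbations, and their dependence on resonances at the band edges, were obtained by Egorova, Kopylova and Teschl [10] and by Dudnikova [11].

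The closest work is that of Shishkina and Gavrilov [12]. They found the propagating field and its slow and fast thermal components for fixed $m$ and fixed $w=|n|/t\in(0,1)$, where $n$ is the particle number. This field is suppressed near the defect, an effect they named anti-localization. They later treated a continuum analogue with Mochalova [13], and a source outside the defect [14]. Four questions are left open in [12]:

- the uniform asymptotics for $m\simeq1$ and small $|n|$;
- the field in a neighbourhood of the front $|n|=t$;
- the conjecture that the field is $O(t^{-\infty})$ for $w>1$;
- the justification for adding the localized and propagating parts, which were computed in different limits.

We settle all four by an approximation with relative error $O(1/t)$, uniform in $n\in\mathbb Z$ and $m\in(0,\infty)$ (Theorem 1). The mass may therefore depend on $t$ in any way. To our knowledge, no approximation uniform in $m$ was known before.

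The general tools are classical. They are due to van der Waerden [15] for a saddle point near a pole, and to Chester, Friedman and Ursell [16] and Bleistein [17] for merging saddle points. Our front profile is related to the incomplete Airy functions of [18]. Two observations make the error small relative to the field, even where the field is anti-localized:

- In a suitable variable the amplitude of the integral is exactly fractional-linear, and the odd part of the phase is proportional to $w$.
- At the front the amplitude can be replaced by one explicit rational function for all masses.

Sects. 2 and 3 contain the notation and the problem. Sects. 4 and 5 give the exact solution, which is essentially known, and some estimates. The asymptotics is derived in Sect. 6 and summarized in Sect. 6.4. Sect. 7 discusses particular cases, and Sect. 8 treats the temperature. The Appendix states the theorem used at the front.

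## 2 Nomenclature

- $\delta_n$ is the Kronecker delta.
- $J_k$, $\operatorname{Ai}$ and $\operatorname{erfc}$ are the Bessel, Airy and complementary error functions.
- $\mu=m-1$, $\;w=|n|/t$, $\;s=|1-w^2|^{1/2}$.
- $\delta>0$ is a small fixed number, the half-width of the front zone in $w$.
- $c$ and $C$ are positive constants. They, and the constants in $O(\cdot)$, may depend on $\delta$ but not on $m,n,t$, unless a parameter is declared fixed or bounded.
- $A\lesssim B$ means $A\le CB$, and $A\asymp B$ means $A\lesssim B\lesssim A$.

## 3 The problem formulation

### 3.1 The deterministic problem

Let $m_n=1+\mu\delta_n$, and let all springs have unit stiffness. After a unit pulse on the defect, the particle velocities $\mathcal V_n(t)$ satisfy

$$m_n\ddot{\mathcal V}_n=\mathcal V_{n+1}-2\mathcal V_n+\mathcal V_{n-1},\qquad \mathcal V_n(0)=\delta_n/m,\qquad \dot{\mathcal V}_n(0)=0. \tag{3.1}$$

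This linear problem has a unique solution in the space of bounded sequences. The solution is even in $n$, so we take $n\ge0$.

### 3.2 The random (thermal) problem

Suppose the initial velocity of the defect is random with zero mean. The kinetic temperature is then a constant multiple of

$$\mathcal T_n=2mm_n\mathcal V_n^2 . \tag{3.2}$$

The normalization $\mathcal T_n(0)=2\delta_n$ is that of [12].

## 4 The integral representation

Put

$$f(z)=\sinh z-wz,\qquad Q(z)=\cosh z+\mu\sinh z,\qquad a(z)=\frac{\cosh z}{Q(z)}=\frac{1+e^{-2z}}{m+(2-m)e^{-2z}} .$$

If $x_0>0$ lies to the right of all zeros of $Q$, then

$$\mathcal V_n=\frac1{2\pi i}\int_{x_0-i\pi}^{x_0+i\pi}a(z)\,e^{2tf(z)}\,dz . \tag{4.1}$$

For $a\equiv1$ this integral is $J_{2n}(2t)$. To verify (4.1), note that $e^{2t\sinh z-2nz}$ solves the equation of the uniform chain. Also, $a\cdot(4m\sinh^2z+2-2e^{-2z})=e^{2z}-e^{-2z}$, so the integrals satisfy

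$$m\ddot{\mathcal V}_k-2(\mathcal V_{k+1}-\mathcal V_k)=J_{2k-2}(2t)-J_{2k+2}(2t),\qquad k\ge0. \tag{4.2}$$

For $k=0$ the right-hand side vanishes, which gives the equation for the defect. The initial conditions hold because $a$ is a power series in $e^{-2z}$ with constant term $1/m$.

**Remark 1.** If the pulse acts on particle $N\neq0$, the velocity of particle $n\in\mathbb Z$ is

$$J_{2|n-N|}(2t)-J_{2(|n|+|N|)}(2t)+\mathcal V_{|n|+|N|}(t). \tag{4.3}$$

The equation at $n=0$ is (4.2) with $k=|N|$, and the other conditions are immediate. This is the splitting into incident and scattered waves, cf. [14].

## 5 The poles and the contours of integration

For $m\ne1,2$, the poles of $a$ have a common abscissa $x_{\rm p}$ and a common residue $\rho$:

$$x_{\rm p}=\frac12\ln\frac{|2-m|}{m},\qquad \rho=\frac{\mu}{\mu^2-1}.$$

For $m=1$ and $m=2$ there are no poles, and we put $x_{\rm p}=0$ and $x_{\rm p}=-\infty$, respectively.

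For $m<2$ the poles are $x_{\rm p}\pm i\pi/2$. If $m<1$, the sum of the two residues of $ae^{2tf}$ is the localized oscillation $\operatorname{Re}L_n$, where

$$L_n=2\rho\Big(\frac{-m}{2-m}\Big)^n e^{i\Omega_0t},\qquad \Omega_0=\frac2{\sqrt{m(2-m)}} . \tag{5.1}$$

For $m>2$ the poles are $x_{\rm p}$ and $x_{\rm p}+i\pi$. The first gives the relaxation term

$$R_n=\rho\Big(\frac m{m-2}\Big)^n\exp\Big(-\frac{2t}{\sqrt{m(m-2)}}\Big). \tag{5.2}$$

Put $L_n=0$ for $m\ge1$ and $R_n=0$ for $m\le2$. In both (5.1) and (5.2) we have $\rho=\frac12\sinh2|x_{\rm p}|$, and

$$|L_n|\le e^{-2(n-1)x_{\rm p}},\qquad R_n\le\rho\, e^{-2t(\sinh|x_{\rm p}|-|x_{\rm p}|)}\quad\text{for }w\le1. \tag{5.3}$$

The integrand of (4.1) is $2\pi i$-periodic. We move the contour to the left and add the residues at the poles crossed. All contours are symmetric about the real axis, so we describe only their upper halves.

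Each contour consists of a local piece near the saddle points and vertical *closing segments*. From an end with $\operatorname{Re}z>0$ we go up to $\operatorname{Im}z=\pi$. From an end with $\operatorname{Re}z<0$ we go down to the real axis. Since

$$\operatorname{Re}f(x+i\vartheta)=\sinh x\cos\vartheta-wx,$$

$\operatorname{Re}f$ does not increase along these segments. The triangle inequality gives

$$|Q(x+i\vartheta)|\ge\tfrac12\big(me^x+|2-m|e^{-x}\big)\,|\tanh(x-x_{\rm p})| . \tag{5.4}$$

Hence a closing segment with $|x|\le1$ and $|x-x_{\rm p}|\ge c$, starting where $\operatorname{Re}f\le-c$, contributes

$$O\big(e^{-ct}/(1+m)\big). \tag{5.5}$$

Our contours have $\operatorname{Re}z\ge0$ at heights $\pi/2$ and $\pi$. Thus $\operatorname{Re}L_n$ and $R_n$ are the only residue terms that can occur.

## 6 Asymptotics for the fundamental solution $\mathcal V_n$

Throughout this section $t\ge t_0$, where $t_0$ is large and depends only on $\delta$.

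### 6.1 The case $w\le1-\delta$: behind the front

Here $s\asymp1$. Define

$$\theta=\arccos w,\qquad \varphi=s-w\theta,\qquad D=w+i\mu s,\qquad E=\mu w+is,$$

$$d=w+|\mu|+t^{-1/2},\qquad A_n=\frac1{\sqrt t}\Big(\frac wd+\frac1{td^2}\Big). \tag{6.1}$$

Near the saddle point $i\theta$ we put $z=i\theta+y$ and $\tau=\tanh y$. Then, exactly,

$$a=\frac{w+is\tau}{D+E\tau},\qquad e^{2tf}dz=e^{2it\varphi}e^{its\tau^2}G(\tau)\,d\tau,\qquad G=\frac{e^{t(h_{\rm e}+h_{\rm o})}}{1-\tau^2}. \tag{6.2}$$

The function $h_{\rm e}=is(2\cosh y-2-\tau^2)=O(|\tau|^4)$ is even, and $h_{\rm o}=2w(\sinh y-y)=O(w|\tau|^3)$ is odd. The pole is at

$$\tau_0=-\frac DE=\frac{-\mu+isw(1-\mu^2)}{|E|^2}. \tag{6.3}$$

**The contour.** The local piece is the segment from $\tau=-re^{i\chi}$ to $\tau=re^{i\chi}$. We take $\chi=\pi/3$ if $\arg\tau_0\in(-\pi/4,\pi/4]$ modulo $\pi$, and $\chi=\pi/6$ otherwise. If $D=0$, then $a\equiv1$ and either value will do.

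The line $e^{i\chi}\mathbb R$ makes an angle of at least $\pi/12$ with $\tau_0$. On this line, therefore,

$$|D+E\tau|\gtrsim|D|+|E||\tau|,\qquad |a|\lesssim\min\Big(1,\frac{1+|\tau|}{1+m}\Big),\qquad |e^{its\tau^2}|=e^{-\frac{\sqrt3}2ts|\tau|^2}. \tag{6.4}$$

Fix $r_0$ small compared with $\arccos(1-\delta)$, and such that $|h_{\rm e}|+|h_{\rm o}|\le s|\tau|^2/4$ for $|\tau|\le2r_0$. The ends of the local piece have abscissas $\pm x_1$ with $x_1\asymp r$. For one of the choices $r=r_0$, $r=2r_0$, we have $|x_1-|x_{\rm p}||\ge c$. The closing segments then contribute (5.5).

**The residues.** For $m>2$ the real pole is crossed if $|x_{\rm p}|<x_1$. Otherwise $m$ is bounded and $R_n=O(e^{-ct})$ by (5.3). So $R_n$ may be included in either case, with error (5.5).

For $m<1$ we claim that, with the same error, the residue term is $\operatorname{Re}L_n^*$, where

$$L_n^*=L_n\ \text{ if } \rho\ge sw,\qquad L_n^*=0\ \text{ otherwise}. \tag{6.5}$$

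At height $\pi/2$ the contour has abscissa $\asymp w$. Since $\rho=\frac12\sinh2x_{\rm p}$, rule (6.5) is exact when $x_{\rm p}/w$ is sufficiently large or sufficiently small. It remains to consider $x_{\rm p}\asymp w$.

If both numbers are small, the pole lies in the local disc. By (6.3), $\tan\arg\tau_0=sw/\rho$. Our choice of $\chi$ puts the pole to the right of the contour exactly when $\arg\tau_0\le\pi/4$, which is (6.5). If they are not small, then $L_n=O(e^{-ct})$ by (5.3). This proves the claim. For $m\ge1$ put $L_n^*=0$.

**The local integral.** The local piece and its mirror image contribute

$$\operatorname{Re}\ \frac{e^{2it\varphi}}{\pi i}\int a\,e^{its\tau^2}G\,d\tau .$$

We show that replacing $G$ by $1$ changes this by $O(A_n/t)$. Write $O_*(\epsilon)$ for a function bounded by $C\epsilon(1+t|\tau|^2)^4e^{ts|\tau|^2/4}$. By (6.4), its integral against $e^{its\tau^2}$ is $O(\epsilon t^{-1/2})$. The even and odd parts of $G$ are

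$$G_{\rm e}=\frac{e^{th_{\rm e}}\cosh th_{\rm o}}{1-\tau^2}=1+O_*(t^{-1}),\qquad G_{\rm o}=\frac{e^{th_{\rm e}}\sinh th_{\rm o}}{1-\tau^2}=O_*(wt^{-1/2}).$$

If $w+|\mu|\le t^{-1/2}$, then $a(G-1)=O_*(t^{-1})$ and $A_n\asymp t^{-1/2}$, as required.

Otherwise $|D|\asymp d$, and we use the identity

$$a=\frac wD-\frac{\mu\tau}{D(D+E\tau)}=\frac wD-\frac{\mu\tau}{D^2}+\frac{\mu E\tau^2}{D^2(D+E\tau)} . \tag{6.6}$$

By parity, the first of the three terms pairs only with $G_{\rm e}-1$, and the second only with $G_{\rm o}$. Since $|\mu|\le d$, both products are $O_*(w/(td))$. For the third term we use (6.4) and $|E|\le1+dw$. Its product with $G-1$ is $O_*(\epsilon)$ with

$$\epsilon=\frac{1+dw}{td^2}\Big(\frac w{\sqrt t}+\frac1t\Big)\lesssim\frac1t\Big(\frac wd+\frac1{td^2}\Big),$$

because $d\ge t^{-1/2}$. The total error is thus $O(A_n/t)$.

With $G=1$ we extend the segment to the whole line, at the cost (5.5). We then substitute $\tau=e^{i\pi/4}u/\sqrt{ts}$ and rotate the line to real $u$. By the choice of $\chi$, the pole is not crossed. We apply the first form of (6.6), symmetrize in $u$, and use [19, §7.7]

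$$\Psi(\sigma):=1-\sqrt\pi\,\sigma e^{\sigma^2}\operatorname{erfc}\sigma=\frac1{\sqrt\pi}\int_{-\infty}^\infty\frac{u^2e^{-u^2}}{u^2+\sigma^2}\,du,\qquad\operatorname{Re}\sigma>0. \tag{6.7}$$

The result is $\operatorname{Re}W_n$, where

$$W_n=\frac{e^{i(2t\varphi-\pi/4)}}{\sqrt{\pi ts}}\Big(\frac wD-\frac{\mu\,\Psi(\sigma)}{DE}\Big),\qquad \sigma^2=its\frac{D^2}{E^2},\qquad -\frac\pi2<\arg\sigma\le\frac\pi2 . \tag{6.8}$$

The case $\arg\sigma=\pi/2$ follows by continuity with $\chi=\pi/3$ fixed. For $D=0$ the bracket is $1$.

For large $|\sigma|$ with $\operatorname{Re}\sigma\ge0$ we have [19, §7.12]

$$\Psi(\sigma)=\tfrac12\sigma^{-2}+O(|\sigma|^{-4}). \tag{6.9}$$

Hence $|\Psi|\lesssim(1+|\sigma|^2)^{-1}$ in this half-plane, which gives $|W_n|\lesssim A_n$.

Finally, (5.5) is $O\big((A_n+R_n)/t\big)$. Indeed, $A_n\gtrsim t^{-5/2}/(1+m)$ for $m\le t+2$, and $R_n\ge e^{-2}/m$ for $m>t+2$. We have proved that

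$$\mathcal V_n=\operatorname{Re}(W_n+L_n^*)+R_n+O\big((A_n+R_n)/t\big). \tag{6.10}$$

### 6.2 The case $|w-1|<\delta$: the front

Two saddle points now merge at $z=0$, and for large $m$ the real pole joins them. By the Appendix, there is an odd analytic change of variable $z=z(p)$ near $0$, depending analytically on $w$, such that

$$2f(z)=\kappa^2\big(p^3/3+(1-w^2)p\big),\qquad \kappa=\kappa(w)>0,\qquad\kappa(1)=1. \tag{6.11}$$

A saddle point $z_{\rm s}$, for which $\cosh z_{\rm s}=w$, corresponds to $p=\sinh z_{\rm s}$. Evaluating (6.11) there gives

$$\kappa^2=\frac{3(s-w\arccos w)}{s^3}\quad(w<1),\qquad \kappa^2=\frac{3(w\operatorname{arccosh}w-s)}{s^3}\quad(w>1).$$

Put $\Delta=p^2+1-w^2$. Where $\Delta=0$ we have $\tanh z=p/w$, and two differentiations of (6.11) give $z'=\kappa$. Hence

$$z'(p)=\kappa(1+P_1\Delta),\qquad \tanh z(p)=\frac pw(1+P_2\Delta),$$

with $P_1,P_2$ analytic in $(p,w)$ and even in $p$. At $w=1$, equation (6.11) gives $z=p-p^3/60+O(p^5)$. Therefore

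$$P_1=-\tfrac1{20}+O(|p|^2+s^2),\qquad P_2=-\tfrac7{20}+O(|p|^2+s^2). \tag{6.12}$$

Introduce the parameters

$$\ell=(\kappa^2t)^{1/3},\qquad X=\ell^2(w^2-1),\qquad \varepsilon=\frac\mu{w\ell},\qquad \nu=\frac\mu{10\kappa^2n},$$

$$\varpi=s+t^{-1/3},\qquad A_n=\frac{\exp(-\frac23X_+^{3/2})}{\sqrt{t\varpi}\,(1+|\mu|\varpi)},\qquad X_+=\max(X,0). \tag{6.13}$$

We also write $u=\ell p$ and $q=\varepsilon u=\mu p/w$. Then $e^{2tf}=\Phi(u):=\exp(u^3/3-Xu)$.

**The contour.** The upper half of a contour $\mathcal C$ in the $u$-plane is defined as follows.

- For $X\ge-1$, it is the ray from $\max(1,X)^{1/2}$ in the direction $e^{i\pi/3}$.
- For $X<-1$, put $Y=\sqrt{-X}$ and $u_1=Y(-3+i)/2$. The path comes from infinity along $\{vu_1:v\ge1\}$, goes straight from $u_1$ to $iY$, and leaves in the direction $e^{i\pi/3}$.

The exponent of $\Phi$ differs from its value at a saddle point $u_{\rm s}$ by $u_{\rm s}(u-u_{\rm s})^2+(u-u_{\rm s})^3/3$. On each piece issuing from a saddle point, both terms have negative real parts comparable with their moduli. At $u=vu_1$ the real part of the exponent is $-\frac34Y^3(v^3+2v)$. For $|X|\le1$ it is at most $C-c|u|^3$. It follows that on $\mathcal C$

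$$|p|\gtrsim\varpi,\qquad |1+q|\gtrsim1+|q|,\qquad \int_{\mathcal C}\frac{|\Phi|\,|dp|}{1+|q|}\lesssim A_n, \tag{6.14}$$

with absolute constants. The middle bound holds for $X<-1$ because $\mathcal C$ keeps a fixed angle from the real axis. For $X\ge-1$ and $\mu\ge0$ it holds because $|\arg u|\le\pi/3$. For $X\ge-1$ and $\mu<0$ it holds because $|q|\le1/2$ at the vertex of the two rays.

Fix a small absolute $r_0$. Then take $\delta$ small and $t_0$ large, so that $\varpi\ll r_0$. Cut $\mathcal C$ at $|p|=r$, map it to the $z$-plane, and add the closing segments. As before, one of the choices $r=r_0$, $r=2r_0$ keeps these segments away from $x_{\rm p}$.

At the cuts and beyond them, $|\Phi|\le e^{-c|u|^3}\le e^{-cr_0^3t}$, whereas $X_+^{3/2}\le C\delta^{3/2}t$. Here $c$ and $C$ are absolute. For small $\delta$, all errors of type (5.5) are therefore $O(A_n/t)$.

By (5.3), the residue $L_n$ is such an error whenever its pole is crossed. The real pole is not crossed for $X\ge-1$. For $X<-1$ we may include $R_n$ by the argument of Sect. 6.1.

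**The amplitude.** We have

$$\frac{az'}\kappa=\frac{1+P_1\Delta}{1+q+qP_2\Delta}=\frac1{1+q}+\Delta g,\qquad g=\frac{P_1(1+q)-qP_2}{(1+q)(1+q+qP_2\Delta)} .$$

Put

$$g_0=\frac3{10(1+q)}-\frac7{20(1+q)^2}.$$

By (6.12) and (6.14), $|g-g_0|\lesssim|p|^2/(1+|q|)$ in discs of radius $c|p|$ about the points of the local piece. Cauchy's estimate then gives $|\partial_p(g-g_0)|\lesssim1/(1+|q|)$ on that piece.

Since $\Delta\Phi=(\kappa^2t)^{-1}\partial_p\Phi$, integration by parts replaces $\Delta g$ by $-(\kappa^2t)^{-1}\partial_pg$. The boundary terms are of type (5.5). By (6.14), we may next replace $g$ by $g_0$ with error $O(A_n/t)$. The amplitude becomes

$$b=\frac1{1+q}+\frac{3\nu}{(1+q)^2}-\frac{7\nu}{(1+q)^3}.$$

Restoring the infinite ends of $\mathcal C$ costs (5.5). Thus

$$\mathcal V_n=I_n+\mathbf 1_{\{X<-1\}}R_n+O(A_n/t),\qquad I_n=\frac{\kappa}{2\pi i\ell}\int_{\mathcal C}b\,\Phi\,du. \tag{6.15}$$

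By (6.14), $|I_n|\lesssim A_n$. The terms containing $\nu$ contribute $O(t^{-2/3}A_n)$, because $|\nu|/(1+|\mu|\varpi)\lesssim t^{-2/3}$.

To evaluate $I_n$, move $\mathcal C$ to a line $\operatorname{Re}u=u_0>0$ with $1+\varepsilon u_0>0$. The pole $u=-1/\varepsilon$ is crossed exactly when $X<-1$ and $\varepsilon>0$. On this line $\Phi$ decays like a Gaussian, and $(1+q)^{-k-1}=\int_0^\infty y^ke^{-(1+q)y}\,dy/k!$. Fubini's theorem and Airy's integral yield

$$\begin{aligned}I_n={}&\frac\kappa\ell\int_0^\infty\big(1+3\nu y-\tfrac72\nu y^2\big)\,e^{-y}\operatorname{Ai}(X+\varepsilon y)\,dy\\&-\mathbf 1_{\{X<-1,\ \varepsilon>0\}}\,\frac\kappa\ell\Big[\frac{\Phi}\varepsilon+\frac{3\nu\Phi'}{\varepsilon^2}-\frac{7\nu\Phi''}{2\varepsilon^3}\Big]_{u=-1/\varepsilon}.\end{aligned} \tag{6.16}$$

### 6.3 The case $w\ge1+\delta$: ahead of the front

Let $\alpha=\operatorname{arccosh}w$. Here $\alpha\ge c$ and $ts\asymp n$. Fix a small $r_0$. In the rectangle $|\operatorname{Re}z-\alpha|\le r_0$, $|\operatorname{Im}z|\le\pi/5$, the denominator $m(1-e^{-2z})+2e^{-2z}$ of $a$ has real part $\gtrsim m+e^{-2\alpha}$. In that rectangle, therefore,

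$$|a(z)|\lesssim a(\alpha)=\frac w{w+\mu s}\asymp\frac1{m+e^{-2\alpha}} .$$

The local piece is $z=\alpha+i\vartheta$ with $|\vartheta|\le\pi/6$. From its ends we move horizontally to an abscissa $x_1\in\{\alpha,\alpha+r_0\}$ with $|x_1-x_{\rm p}|\ge r_0/2$, and then close vertically. Off the local piece we have $|a|\lesssim a(\alpha)$, by the last bound and (5.4). We also have

$$\operatorname{Re}f\le\tfrac{\sqrt3}2\sinh(\alpha+r_0)-w\alpha\le f(\alpha)-cs .$$

A pole is crossed only if $x_{\rm p}>\alpha$. In that case $m<2e^{-2\alpha}$, so $a(\alpha)\gtrsim e^{2\alpha}$, and (5.3) gives $|L_n|\lesssim a(\alpha)e^{2tf(\alpha)-2ts}$. All these contributions are $O\big(a(\alpha)e^{2tf(\alpha)-cn}\big)$.

On the local piece, Cauchy's estimate gives $a=a(\alpha)(1+a_1\vartheta+O(\vartheta^2))$ with $a_1=O(1)$. Moreover,

$$2tf=2tf(\alpha)+2ts(\cos\vartheta-1)+2in(\sin\vartheta-\vartheta).$$

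The even part of the integrand is thus

$$a(\alpha)e^{2tf(\alpha)}\Big(e^{-ts\vartheta^2}+O\big((\vartheta^2+n\vartheta^4+n^2\vartheta^6)e^{-cn\vartheta^2}\big)\Big).$$

Integration gives

$$\mathcal V_n=A_n\big(1+O(1/n)\big),\qquad A_n=\frac w{w+\mu s}\,\frac{e^{-2t(w\alpha-s)}}{\sqrt{4\pi ts}} . \tag{6.17}$$

### 6.4 Summary: the uniform solution

Let $A_n$ be given by (6.1), (6.13) and (6.17) in the three zones. Put $R_n^*=R_n$ if $w\le1-\delta$, or if $|w-1|<\delta$ and $X<-1$. Put $R_n^*=0$ elsewhere, and $L_n^*=0$ for $w>1-\delta$. With $W_n$ from (6.8) and $I_n$ from (6.16), define

$$v_n=\operatorname{Re}L_n^*+R_n^*+\begin{cases}\operatorname{Re}W_n,& w\le1-\delta,\\ I_n,&|w-1|<\delta,\\ A_n,& w\ge1+\delta.\end{cases} \tag{6.18}$$

Equations (6.10), (6.15) and (6.17) prove the following result.

**Theorem 1.** *For every sufficiently small $\delta>0$ there are $C$ and $t_0$, depending only on $\delta$, such that for all $m>0$, $n\ge0$ and $t\ge t_0$,*

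$$|\mathcal V_{\pm n}(t)-v_n(t)|\le\frac Ct\,(A_n+R_n^*).$$

*The last term of (6.18) is at most $CA_n$ in absolute value.*

**Remark 2.** The factor $1/t$ cannot be improved for this $v_n$. For $m=1$ and $n=0$, the error is $\sin(2t-\pi/4)/(16t\sqrt{\pi t})+O(t^{-5/2})$, by the expansion of $J_0$.

**Remark 3.** The theorem includes $m=1$, so it applies to each term of (4.3). This gives an approximation uniform in the source position as well. Its error is at most $C/t$ times the sum of the three amplitudes.

## 7 Discussion: a fixed mass, a weak defect, a heavy defect, and a finite inclusion

### 7.1 A fixed mass

Fix $m$ and $w\in(0,1)$. Then $\Psi(\sigma)=O(1/t)$, and the residues are exponentially small. The term $w/D$ in (6.8) is the main formula of [12].

Now fix $n$ and $m\ne1$. By (6.9),

$$\mathcal V_n=\operatorname{Re}L_n+(-1)^n\frac{1+2\mu n}{2\sqrt\pi\,\mu^2t^{3/2}}\cos\Big(2t-\frac{3\pi}4\Big)+O(t^{-5/2}).$$

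For $n=0$ this is Rubin's formula [8]. The moving-point formula of [12] would give $2\mu n$ in place of $1+2\mu n$.

Finally, fix $w>1$. We have $w\alpha>s$, and $w/(w+\mu s)\le2w^2$ for all $m$. Hence (6.17) proves the conjecture of [12], uniformly in $m$ and with the exact exponential rate.

### 7.2 A weak defect

Let $\xi=n/\sqrt t$ and $\eta=\mu\sqrt t$ stay bounded. Define

$$F(\xi,\eta)=1-\sqrt\pi\,e^{i\pi/4}\eta\,e^{\zeta^2}\operatorname{erfc}\zeta,\qquad \zeta=e^{-i\pi/4}(\xi+i\eta). \tag{7.1}$$

Up to factors $1+O(1/t)$, we have $s=1$, $E=i$, $\sqrt t\,D=\xi+i\eta$ and $\rho=-\mu$. By (6.3), with the same accuracy, $\sigma=\zeta$ if $L_n^*=0$ and $\sigma=-\zeta$ otherwise.

In the first case, the bracket in (6.8) is $F+O(1/t)$. In the second it is $F+2\sqrt\pi e^{i\pi/4}\eta e^{\zeta^2}+O(1/t)$, because $\operatorname{erfc}(-\zeta)=2-\operatorname{erfc}\zeta$. The extra term is cancelled by the localized mode, since (6.2) gives $L_n=2\rho\exp(2it\varphi+\zeta^2+O(1/t))$. So for both signs of $\mu$,

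$$\mathcal V_n=\frac1{\sqrt{\pi t}}\operatorname{Re}\big[e^{i(2t\varphi-\pi/4)}F(\xi,\eta)\big]+O(t^{-3/2}). \tag{7.2}$$

### 7.3 A heavy defect

Let $m\ge1$. In all three zones $A_n\lesssim1/(m+t^{1/3})$. By (5.3), $R_n^*\lesssim m^{-1}e^{-ct/m^3}$, which obeys the same bound.

For a lower bound take $n=\lceil t\rceil$, so that $0\le X\le1$. The function $\operatorname{Ai}$ is positive and decreasing on $[0,\infty)$. Hence

$$\int_0^\infty e^{-y}\operatorname{Ai}(X+\varepsilon y)\,dy\ge\operatorname{Ai}(2)\int_0^{1/(1+\varepsilon)}e^{-y}dy\gtrsim\frac1{1+\varepsilon}.$$

The other terms in (6.15) and (6.16) are $O(t^{-2/3}A_n)$. Since $\ell(1+\varepsilon)\asymp m+t^{1/3}$, we obtain, for large $t$ and uniformly in $m\ge1$,

$$\max_{n\ne0}|\mathcal V_n|\asymp\mathcal V_{\lceil t\rceil}\asymp\frac1{m+t^{1/3}} . \tag{7.3}$$

### 7.4 A finite inclusion

The profile $F$ is not special to a single isotope. Let the positive masses $m_n$ and the stiffnesses $k_n$ of the springs $(n,n+1)$ differ from $1$ only for $|n|<M$. Apply the pulse at particle $N$, where $|N|<M$.

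Let $y_n^\pm(z)$ solve

$$4m_n\sinh^2z\;y_n=k_n(y_{n+1}-y_n)-k_{n-1}(y_n-y_{n-1}),\qquad y_n^\pm=e^{\mp2nz}\ \text{ for }\pm n\ge M .$$

For $n\ge M$ write $y_n^-=\Theta e^{2nz}+\tilde\Theta e^{-2nz}$. The Wronskian of $y^+$ and $y^-$ is $2\Theta\sinh2z$. Laplace inversion in the variable $2\sinh z$ shows that, for $n\ge M$, the velocity is (4.1) with amplitude $y_N^-/\Theta$.

The Wronskian is a real Laurent polynomial in $e^{2z}$ that vanishes at $z=0$. Hence $\Theta\cosh z$ is entire. For imaginary $z$, conservation of the flux $\operatorname{Im}(k_n\bar y_ny_{n+1})$ gives $|\Theta|^2=1+|\tilde\Theta|^2\ge1$. On the imaginary axis, $\Theta\cosh z$ can therefore vanish only at the zeros of $\cosh z$, and only to first order.

Call the inclusion *critical* if $\Theta\cosh z$ does vanish there. This is a resonance at the cut-off frequency, cf. [10, 11]. The uniform chain is one example.

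Consider inclusions near a fixed critical one, on which the constants may now depend. By Rouché's theorem, $\Theta\cosh z$ has exactly one zero modulo $i\pi$ in a strip $|\operatorname{Re}z|\le c$. By the symmetry $z\mapsto\bar z+i\pi$, this zero has the form $-\gamma+i\pi/2$ with $\gamma$ real. Put $\mu=\tanh\gamma$, so that $Q$ has the same zero. Then $y_N^-/\Theta=Ka$, where $K$ is analytic and uniformly bounded in the strip. The same symmetry shows that $K_0=K(i\pi/2)$ is real.

The poles to the right of the strip correspond to a bounded number of localized modes $\psi$, normalized by $\sum m_n\psi_n^2=1$. Each contributes $\psi_n\psi_N\cos\Omega t=O(e^{-cn})$, where $\Omega$ is its frequency.

Inside the strip we use the contour of Sect. 6.1, with $\xi$ and $\eta$ bounded. On the local piece, $(K-K_0)a=O(w+|\tau|)$, so replacing $K$ by $K_0$ costs $O(1/t)$. In the residue the replacement costs $O(|\gamma\rho|)=O(1/t)$. The closing segments contribute $O(e^{-ct})$. By (7.2), the velocity of particle $n\ge M$ is

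$$\frac{K_0}{\sqrt{\pi t}}\operatorname{Re}\big[e^{i(2t\varphi-\pi/4)}F(\xi,\eta)\big]+O(t^{-1}+e^{-cn}). \tag{7.4}$$

In this range the inclusion acts as one isotope of effective mass $1+\tanh\gamma$.

## 8 The thermal motion

We return to a single isotope. Put $B_n=A_n+R_n^*$. By (3.2) and Theorem 1, for all $n$ and $m$,

$$\mathcal T_n=2mm_nv_n^2+O\big(mm_n\,t^{-1}B_n(B_n+|L_n^*|)\big).$$

Behind the front, put $Z_n=W_n+L_n^*$. The main term is then the sum of a slow and a fast component:

$$\bar{\mathcal T}_n=mm_n\big(|Z_n|^2+2R_n^2\big),\qquad \hat{\mathcal T}_n=mm_n\operatorname{Re}\big(Z_n^2+4R_nZ_n\big). \tag{8.1}$$

For fixed $m$ and $w$, the leading terms are those of [12]. We keep the beat between $W_n$ and $L_n^*$ in $\bar{\mathcal T}_n$, because its frequency $\Omega_0-2s$ is small near a weak defect. Squaring (7.2) describes this situation.

**Corollary 1.** *Uniformly for bounded $\xi=|n|/\sqrt t$ and $\eta=(m-1)\sqrt t$,*

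$$\mathcal T_n=\frac{mm_n}{\pi t}\Big(|F(\xi,\eta)|^2+\operatorname{Im}\big[e^{4it\varphi}F(\xi,\eta)^2\big]\Big)+O(t^{-2}).$$

At the defect, (7.1) and (6.9) give

$$|F(0,\eta)|^2=\begin{cases}1-\sqrt{2\pi}\,\eta+O(\eta^2),&\eta\to0,\\ (1+o(1))/(4\eta^4),&\eta\to+\infty,\\ (1+o(1))\,4\pi\eta^2,&\eta\to-\infty.\end{cases}$$

So a weak defect is not felt at leading order while $t\ll(m-1)^{-2}$. At times of order $(m-1)^{-2}$, anti-localization develops if $m>1$, and the localized mode emerges if $m<1$.

Squaring (7.3) gives the peak temperature for a heavy defect.

**Corollary 2.** *For all sufficiently large $t$, uniformly in $m\ge1$,*

$$\max_{n\ne0}\mathcal T_n\asymp\mathcal T_{\lceil t\rceil}\asymp\frac m{(m+t^{1/3})^2}.$$

The peak is of order $t^{-2/3}$ in the uniform chain. It rises to order $t^{-1/3}$ at $m\asymp t^{1/3}$, and falls like $1/m$ for heavier defects. Thus the growing concentration of energy at the front, found in [12] for fixed masses, reverses at $m\asymp t^{1/3}$.

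## 9 Conclusion

Formula (6.18) approximates the motion of every particle for every defect mass, with a proved error $O(1/t)$ relative to the amplitude $A_n+R_n^*$. It contains the formulae of Rubin and of Shishkina and Gavrilov as limiting cases, and it answers the four questions listed in the Introduction. It also identifies two transitions that cannot be seen at fixed $m$: the onset of anti-localization at $|m-1|\asymp t^{-1/2}$, and the strongest heating of the front at $m\asymp t^{1/3}$.

We have not computed numerical values of the constants in Theorem 1. For a general finite inclusion, only the transition formula (7.4) has been proved. A fully uniform description for such inclusions, and for polyatomic or higher-dimensional lattices, is left for future work.

## Appendix. The Chester–Friedman–Ursell theorem

**Theorem** [16]. *Let $f(z,w)$ be analytic near $(0,1)$, with $f_z=f_{zz}=0$, $f_{zzz}\ne0$ and $f_{zw}\ne0$ at that point. Then there are analytic functions $U(z,w)$, $c_0(w)$, $c_1(w)$ near that point such that $U(0,1)=0$ and*

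$$f=U^3/3-c_1U+c_0 .$$

*They are unique once the cube root $U_z(0,1)=(f_{zzz}/2)^{1/3}$ is chosen.*

For $f=\sinh z-wz$ we choose the real root $2^{-1/3}$. By uniqueness, $c_0=0$, and $U$ is odd in $z$ and real for real arguments. Differentiation gives $c_1(1)=0$ and $c_1'(1)=2^{1/3}$. Define $\kappa$ and $p$ by

$$(\kappa^2/2)^{2/3}=\frac{c_1(w)}{w^2-1},\qquad U=(\kappa^2/2)^{1/3}p .$$

Then $\kappa$ is analytic, $\kappa(1)=1$, and (6.11) holds.
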